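\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{prf}{\noindent{\it Proof} \ }{\hfill$\Box$\medskip}

\begin{document}

\title{Dual Graph Formulae for the Free Energies\\ of Frobenius Manifolds in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $g\ge 3$ we split the genus $g$ free energy of a semisimple Frobenius manifold into a universal linear combination of dual graphs and a ``genus $g$ $G$-function'' of lower weight in the jet variables. The graphs carry no decorations and are evaluated by the rules that Dubrovin, Liu and Zhang used in genus two. We prove that the $G$-function vanishes, in every genus, for the $A_1$ and $A_2$ singularities and for the Gromov--Witten theory of $\PP^1$. These are the models of $ADE$ type with at most two primary fields. The case of more primary fields remains open.
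\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-1}

Consider a semisimple Frobenius manifold of dimension $n$, with flat coordinates $v^\alpha$, metric $\eta$, unit $e=\p/\p v^1$ and potential $F$. Let $\F=\sum_g\epsilon^{2g-2}\F_g({\bf t})$ be its free energy \cite{DZ}. Put $x=t^{1,0}$, and define $v({\bf t})$ by $\eta_{\alpha\beta}v^\beta=\p_x\p\F_0/\p t^{\alpha,0}$. For $g\ge1$ the series $\F_g$ is a function of the jets $v,v_x,\dots,v^{(3g-2)}$. In genus one \cite{DZ-cmp},
\begin{equation}\label{f1}
\F_1=\frac1{24}\log\det M+G(v),\qquad
M_{\alpha\beta}=\frac{\p^3\F_0}{\p t^{1,0}\,\p t^{\alpha,0}\,\p t^{\beta,0}} .
\end{equation}
For the simple singularities $G=0$, so that $\F_1$ is expressed through genus zero correlators by a formula in which not even the metric appears.

To continue this formula to higher genera one uses dual graphs. Let $\Gamma$ be a connected stable graph with vertices of genus $0$ or $1$, with $N_e$ edges and $N_l$ legs. Its \emph{contribution} $Q_\Gamma$ is obtained as follows \cite{DLZ}.
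\begin{itemize}
\item[i)] Place $\F_0$ or $\F_1$ at each vertex, according to its genus.
\item[ii)] Apply $\p/\p t^{\alpha,0}$ for each half of an edge, and $\p/\p t^{1,0}$ for each leg.
\item[iii)] Contract the two indices on each edge with $M^{-1}$.
\end{itemize}
Give $v^{(k)}$ the degree $k$. If $\Gamma$ has arithmetic genus $g$, then $Q_\Gamma$ has degree $2g-2+N_l-N_e$, while $\F_g$ has degree $2g-2$. We call $\Gamma$ \emph{admissible} if $N_l=N_e$.

Eguchi, Yamada and Yang \cite{EYY} wrote $\F_2$ of the $A_2$ singularity as a combination of four admissible graphs. They conjectured that this model has a graph formula in every genus, and computed part of it in genus three. A genus two formula for $\PP^1$ is due to Eguchi, Getzler and Xiong \cite{EGX}. Dubrovin, Liu and Zhang \cite{DLZ} found one combination of admissible graphs such that
\[
\F_2=\sum c_\Gamma Q_\Gamma+G^{(2)}(v,v_x,v_{xx})
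\]
for all semisimple Frobenius manifolds, with $G^{(2)}$ of degree at most one in $v_{xx}$. They conjectured that $G^{(2)}$ vanishes for the simple singularities and for the $\PP^1$-orbifolds of $ADE$ type. This was proved by Fu, Liu, Zhang and Zhou \cite{FLZZ} for $A_n$, and by Liu and Wang \cite{LW1,LW2} in general. The main problem left in \cite{DLZ} is to find such a decomposition for $g\ge3$. To our knowledge, no complete formula obeying the rules i)--iii) has been established for $g\ge3$ in any irreducible model with $n>1$.

To state our results we introduce a second grading. Give $v^{(k)}$ the \emph{weight} $k-1$ for $k\ge2$, and give functions of $v$ and $v_x$ the weight $0$. Then $\F_g$ has weight at most $3g-3$, and $G^{(2)}$ has weight at most $1$.

\begin{thm}\label{thm-1}
For every $g\ge3$ there are finitely many admissible graphs $\Gamma$ of genus $g$, and constants $c_\Gamma$, such that for every semisimple Frobenius manifold
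\begin{equation}\label{decomp}
\F_g=\sum_\Gamma c_\Gamma\,Q_\Gamma+G^{(g)}\bigl(v,v_x,\dots,v^{(3g-4)}\bigr),
\end{equation}
where $G^{(g)}$ has weight at most $3g-5$.
\end{thm}

We call $G^{(g)}$ the \emph{genus $g$ $G$-function}. The constants are not determined by Theorem \ref{thm-1}. Our main result is that they can be chosen to remove the remainder altogether in the basic models.

\begin{thm}\label{thm-2}
For every $g\ge3$ the constants in Theorem \ref{thm-1} can be chosen so that
\[
G^{(g)}=0
\]
simultaneously for the $A_1$ singularity, the $A_2$ singularity and the quantum cohomology of $\PP^1$.
\end{thm}

In particular, by \eqref{f1}, every $\F_g$, $g\ge 2$, of the $A_2$ singularity is a finite sum of connected $g$-loop graphs with genus zero vertices and propagator $M^{-1}$. So all descendent intersection numbers of Witten's $3$-spin class in genus $g\ge2$ follow from genus zero by the rules i)--iii).

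\begin{rmk}\rm
The ansatz of \cite{EYY} also asks for a leg at every vertex. The graphs of \cite{DLZ} do not satisfy this condition and neither do ours, so we do not prove the ansatz in that narrower form. We also do not impose the one-particle irreducibility and the valence restrictions that single out the sixteen graphs of \cite{DLZ}.
\end{rmk}

Theorem \ref{thm-2} settles the problem of \cite{DLZ} only for $n\le2$. We were not able to prove the general statement.

\begin{conj}\label{conj}
The constants $c_\Gamma$ can be chosen so that $G^{(g)}=0$ for all simple singularities and all $\PP^1$-orbifolds of $ADE$ type.
\end{conj}

The proof of Theorem \ref{thm-2} plays two descriptions of $\F_g$ against each other. Givental's formula bounds its growth when one of the $x$-derivatives of the canonical coordinates becomes large. The intersection-theoretic definition shows that it is regular where the two canonical coordinates merge. We show that, below the two top weights, every function for $A_2$ with these two properties and the right homogeneity is a sum of graphs. A variant of the argument handles $\PP^1$.

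In Section \ref{sec-21} we introduce a convenient family of graph sums. In Section \ref{sec-22} we derive the growth estimate, and in Section \ref{sec-23} we prove Theorem \ref{thm-1}. Section \ref{sec-31} describes the span of the graph sums in dimension two. Theorem \ref{thm-2} is proved in Sections \ref{sec-32} and \ref{sec-33}.

\section{General Results}\label{sec-2}

\subsection{Diagrams}\label{sec-21}

We identify $\p/\p t^{\alpha,0}$ with $e_\alpha=\p/\p v^\alpha$, and write $\la a_1,\dots,a_k\ra$ for the derivative of $\F_0$ along the vectors $a_1,\dots,a_k$. Products of vectors are taken in the Frobenius algebra at the point $v$. Put
\[
\rho=v_x,\qquad \sigma=\rho^{-1},\qquad w_k=\sigma\,v^{(k+1)}\quad(k\ge1),\qquad
\Theta=(M^{-1})^{\alpha\beta}e_\alpha e_\beta .
\]
The vector $w_k$ has degree and weight $k$. Since $\la e_\alpha,e_\beta\ra=\p_\alpha\p_\beta F(v)$, we have
\[
\la a,b,c\ra=\eta(\rho ab,c),\qquad M(a,b)=\eta(\rho a,b).
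\]
Let $\nabla G$ be the gradient of $G$ with respect to $\eta$. Let $\nabla^kF$ be the tensor of $k$-th derivatives of $F$, and define
\[
K_k(a,b;x_1,\dots,x_k)=\nabla^{k+2}F(a,b,\rho x_1,\dots,\rho x_k).
\]
The first two arguments of $K_k$ are its \emph{lower slots}, and the others are its \emph{upper slots}.

A \emph{diagram} is a connected bipartite graph made of nodes and blocks.
\begin{itemize}
\item A \emph{block} is a tensor $K_k$ with $k\ge2$. Each of its slots is joined to a node.
\item A \emph{node} $C$ carries an integer $p_C\ge0$ and a monomial $f_C$ in the vectors $w_k$ and $\nabla G$. If $r$ slots are joined to it, it stands for the form
\[
(x_1,\dots,x_r)\mapsto M\bigl(f_C\,\Theta^{p_C}x_1\cdots x_r,\,e\bigr).
\]
\end{itemize}
The \emph{value} of the diagram is the contraction of these tensors with $M^{-1}$. It is homogeneous of weight $\wt=\sum_C\wt f_C$.

\begin{lem}\label{lem-diag}
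Consider a diagram with $N$ nodes, $b$ blocks and $U$ upper slots, in which $\nabla G$ occurs $\nu$ times. Its value is a linear combination of contributions $Q_\Gamma$, with coefficients independent of the Frobenius manifold. All the graphs $\Gamma$ have
\begin{equation}\label{gd}
\text{genus}=\sum_Cp_C+\nu+b+U-N+1,\qquad
\text{degree}=\wt+N-\sum_Cp_C-2b .
\end{equation}
In particular they are admissible if these numbers are $g$ and $2g-2$.
\end{lem}

\begin{prf}
We express each ingredient by connected graphs with free half-edges, regarding $M^{-1}$ as a map from covectors to vectors. The expressions
\[
ab=M^{-1}\la a,b,\cdot\,\ra,\qquad M(a,e)=\la a,e,e\ra,\qquad
w_k=M^{-1}\la \underbrace{e,\dots,e}_{k+2},\cdot\,\ra
\]
are trees, and $\Theta$ is a graph with one loop. The derivative of $G(v({\bf t}))$ along $a$ is $M(\nabla G,a)$. Hence \eqref{f1} gives
\[
M(\nabla G,e_\gamma)=\frac{\p\F_1}{\p t^{\gamma,0}}-\frac1{24}(M^{-1})^{\alpha\beta}\la e,e_\alpha,e_\beta,e_\gamma\ra ,
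\]
a combination of graphs of genus one. Finally, apply the chain rule to $\la a,b\ra=\nabla^2F(a,b)$. This gives
\[
\la a,b,x_1,\dots,x_k\ra=\sum_{\{B_1,\dots,B_r\}}K_r\bigl(a,b;M^{-1}\la e,x_{B_1},\cdot\,\ra,\dots,M^{-1}\la e,x_{B_r},\cdot\,\ra\bigr),
\]
where the sum is over the partitions of $\{1,\dots,k\}$. The finest partition contributes $K_k(a,b;x_1,\dots,x_k)$, and $K_1(a,b;x)=\la a,b,x\ra$. By induction, $K_k$ is a combination of trees.

The diagram itself has first Betti number $(2b+U)-(b+N)+1$, which gives the genus. All the identities above are homogeneous. A node has degree $1-p_C+\wt f_C$, and a block together with its $k+2$ edges has degree $-2$. This gives the degree.
\end{prf}

\subsection{The free energies in the jet variables}\label{sec-22}

Let $u_i$ be the canonical coordinates, $h_i$ the Lam\'e coefficients and $\gamma_{ij}$ the rotation coefficients. For a vector $a$ we write $a_i$ for its component along the idempotent $\p/\p u_i$. Put
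\[
\Delta_i=h_i^{-2},\qquad \kappa_{ij}=\gamma_{ij}h_ih_j\quad(i\ne j),\qquad\kappa_{ii}=0.
\]
Then $\rho_i=u_{i,x}$ and $\Theta_i=\sigma_i\Delta_i$. The standard formulae for the Christoffel symbols \cite[Section 2.1]{DLZ} can be written as
\[
\Gamma^i(a,b)=-\Delta_i\sum_j\kappa_{ij}(a_i-a_j)(b_i-b_j).
\]
They imply
\begin{equation}\label{c4}
\nabla^4F(a,b,c,d)=\sum_{i<j}\kappa_{ij}(a_i-a_j)(b_i-b_j)(c_i-c_j)(d_i-d_j).
\end{equation}
They also show that $\p_x=D_0+D_1$, where $D_0$ raises the weight by one and $D_1$ preserves it. On a function $f(u)$ we have $D_0f=0$ and $D_1f=\sum_j\rho_j\,\p f/\p u_j$. On the jets,
\begin{equation}\label{D}
\begin{aligned}
D_0\rho_i&=\rho_iw_{1,i},&
D_1\rho_i&=\rho_i\Theta_i\sum_j\kappa_{ij}(\rho_i-\rho_j)^2,\\
D_0w_{k,i}&=w_{k+1,i}-w_{1,i}w_{k,i},\quad&
D_1w_{k,i}&=\Theta_i\sum_j\kappa_{ij}\,\rho_j(\rho_i-\rho_j)(w_{k,i}-w_{k,j}).
\end{aligned}
\end{equation}
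In particular $D_1h_i/h_i=\Delta_i\sum_j\kappa_{ij}(\rho_j-\rho_i)$.

We recall two known descriptions of $\F_g$ for $g\ge2$.

\medskip\noindent\emph{Ancestors} \cite{KM,Giv2}.
Let $S(z)=1+O(z^{-1})$ be the calibration, so that $z\,\p_\alpha S=e_\alpha\cdot S$. Put $\tilde t(z)=\sum t^{\alpha,k}e_\alpha z^k-ze$. At the point $v=v({\bf t})$ the part of $S\tilde t$ with non-negative powers of $z$ has no constant term. Write it as $-zY(z)$. Then $\F_g({\bf t})$ is the genus $g$ ancestor potential at the point $v$, evaluated at $\bar t(z)=z\,(e-Y(z))$. Differentiating the definition of $Y$ with respect to $x$ we get
\begin{equation}\label{Y}
\rho\,Y=e+z\,\p_xY .
\end{equation}

\noindent\emph{Givental's formula} \cite{Giv1,Giv2}.
Let $\Psi$ be the matrix of the orthonormal frame $h_i^{-1}\p/\p u_i$. Let $R(z)=1+R_1z+\cdots$ be the homogeneous series for which $\Psi R(z)\exp({\rm diag}(u_i)/z)$ solves the same equation as $S$. Put
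\[
J=R^{-1}\Psi^{-1}Y,\qquad E=R^{-1}\Psi^{-1}e,\qquad
\sum_{k,l}V_{kl}\,z^k\zeta^l=\frac{1-R^{-1}(z)R^{-1}(\zeta)^T}{z+\zeta},
\]
and denote by $J_{i,k}$ and $E_{i,k}$ the coefficients of $z^k$ in the $i$-th components. Then $\F_g$ is a sum over stable graphs of genus $g$ without legs, each divided by the order of its automorphism group. The vertices have colours $i\in\{1,\dots,n\}$, and the half-edges have indices $k\ge0$. An edge contributes $V^{ij}_{kl}$. A vertex of genus $g'$ and colour $i$, with indices $k_1,\dots,k_r$, contributes
\begin{equation}\label{vertex}
\sum_{q\ge0}\frac{(-1)^q}{q!}\sum_{l_1,\dots,l_q\ge1}J_{i,0}^{\,2-2g'-r-q}J_{i,l_1}\cdots J_{i,l_q}
\int_{\overline{\mathcal M}_{g',r+q}}\prod_{a=1}^r\psi_a^{k_a}\prod_{a=1}^q\psi_{r+a}^{l_a+1}.
\end{equation}
This formula gives the free energies of \cite[Section 3.10]{DZ}. For a homogeneous semisimple cohomological field theory it gives the geometric potentials \cite{Tel}. We shall need $V_{00}=R_1$ and
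\begin{equation}\label{R1}
(R_1)_{ij}=\gamma_{ij}\ \ (i\neq j),\qquad
(R_1)_{ii}=\sum_j(u_i-u_j)\gamma_{ij}^2=2\frac{\p G}{\p u_i}+\frac1{12}\sum_j\kappa_{ij}(\Delta_j-\Delta_i).
\end{equation}
The last equality is the defining equation of $G$ \cite{DZ-cmp}.

\medskip
Define the \emph{height} of a Laurent polynomial in the $\rho_i$ to be the largest exponent with which any one of the $\rho_i$ occurs.

\begin{lem}\label{lem-str}
Let $g\ge2$. Then $\F_g=\sum_{m=0}^{3g-3}\F_g^{[m]}$, where $\F_g^{[m]}$ is a polynomial of weight $3g-3-m$ in the $w_{k,i}$, and a homogeneous Laurent polynomial of degree $m+1-g$ in the $\rho_i$. Moreover:
\begin{itemize}
\item[(a)] $\F_g^{[m]}$ has height at most $2m$.
\item[(b)] If $n=2$ and $m\ge1$, the coefficient of $\rho_1^{2m}$ in $\F_g^{[m]}$ equals $\kappa_{12}^m\Delta_2^{g-1+m}$ times an expression in $\rho_2$ and the $w_{k,i}$ that does not depend on the Frobenius manifold.
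\item[(c)] $\F_g^{[0]}$ is a universal linear combination of the sums $\sum_i\Theta_i^{g-1}f_i$. The term $\F_g^{[1]}$ is a universal linear combination of the sums
\[
\sum_i\Theta_i^{g-1}\rho_i\frac{\p G}{\p u_i}f_i
\qquad\text{and}\qquad
T^{\alpha}_{a,a'}(f,f')=\sum_{i\ne j}\kappa_{ij}\,\Theta_i^a\Theta_j^{a'}\rho_i^\alpha\rho_j^{2-\alpha}f_if'_j .
\]
Here $f,f'$ are monomials in the $w_k$, $\ a,a'\ge0$, $\ a+a'=g$ and $\alpha\in\{0,1,2\}$.
\end{itemize}
\end{lem}

\begin{prf}
Equation \eqref{Y} and the differential equation for $\Psi R$ give $\rho_iJ_i=E_i+z\,\p_xJ_i$. Thus $J_{i,0}=h_i\sigma_i$. Write $J_{i,k}=h_i\sigma_i^{k+1}X_{i,k}$. Then $X_{i,0}=1$ and
\begin{equation}\label{X}
X_{i,k}=(D_0-k\,w_{1,i})X_{i,k-1}
+\Bigl(D_1+\frac{D_1h_i}{h_i}-k\frac{D_1\rho_i}{\rho_i}\Bigr)X_{i,k-1}
+\frac{E_{i,k}}{h_i}\rho_i^k .
\end{equation}
Say that a term of $X_{i,k}$ has \emph{order} $m$ if its weight is $k-m$. The first operator in \eqref{X} preserves the order and all exponents of the $\rho_j$. By \eqref{D}, the second one raises the order and the total degree in $\rho$ by one, and raises each exponent by at most two. The last term has order $k$ and height $k$. Hence a term of order $m$ has degree $m$ in $\rho$ and height at most $2m$.

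By the dimension constraint, the vertex contribution \eqref{vertex} equals
\[
h_i^{-r}\,\Theta_i^{g'-1}\rho_i^{|k|}\,P(X_{i,1},X_{i,2},\dots),\qquad |k|=k_1+\dots+k_r .
\]
Here $P$ is a universal polynomial, homogeneous of degree $3g'-3+r-|k|$ when $X_{i,l}$ is given degree $l$. For a graph put $m'=\sum_{\rm edges}(k+l+1)$. The degrees of its polynomials $P$ add up to $3g-3-m'$. So a term of total order $m''$ in the $X$'s belongs to $\F_g^{[m]}$ with $m=m'+m''$. Its degree in $\rho$ is $m''+\sum_{\rm vertices}(1-g'+|k|)=m+1-g$.

(a) Let the graph have $\varepsilon$ edges. A vertex of genus zero has at least three half-edges, so there are at most $\varepsilon$ such vertices. The factors $\Theta_i^{g'-1}\rho_i^{|k|}$ therefore contain any given $\rho_j$ to a power at most $\varepsilon+(m'-\varepsilon)=m'$. The height is thus at most $m'+2m''\le2m$.

(b) The power $\rho_1^{2m}$ requires $m'=0$, that is, a single vertex and no edges. This vertex must have colour $2$, since $\Theta_1^{g-1}$ lowers the exponent of $\rho_1$. Moreover each unit of order must raise the exponent of $\rho_1$ by two. In \eqref{X} this is done only by the parts of $D_1\rho_2$ and $D_1w_{k,2}$ that contain $\rho_1^2$. Each of these is $\kappa_{12}\Delta_2$ times a universal expression.

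(c) The statement for $m=0$ is clear. For $m=1$ and $m'=0$, the contribution is $\sum_i\Theta_i^{g-1}$ times terms of order one. By \eqref{D} and \eqref{X}, such a term is a monomial in the $w$'s multiplied either by $\Theta_i\kappa_{ij}$ and a quadratic monomial in $\rho_i,\rho_j$, summed over $j$, or by
\[
\rho_i\frac{E_{i,1}}{h_i}=-\rho_i(R_1)_{ii}-\rho_i^2\,\Theta_i\sum_j\kappa_{ij}.
\]
For $m'=1$ there is a single edge $V_{00}$, and its ends have positive genus. If they have colours $i\ne j$ and genera $a,a'$, we get the factor $\kappa_{ij}\Theta_i^{a}\Theta_j^{a'}\rho_i\rho_j$. If both ends have colour $i$, we get $\Theta_i^{g-1}\rho_i(R_1)_{ii}$. It remains to substitute \eqref{R1}.
\end{prf}

That the part of top weight is a sum of $n$ copies of the Witten--Kontsevich free energy is known; see Shadrin and Wang \cite{SW}.

\subsection{Proof of Theorem \ref{thm-1}}\label{sec-23}

It suffices to write each sum in Lemma \ref{lem-str}(c) as a universal combination of diagrams of genus $g$ and of the same weight. These have degree $2g-2$, so Lemma \ref{lem-diag} applies.

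In canonical coordinates $M^{-1}=\sum_i\Theta_i\,\p_{u_i}\otimes\p_{u_i}$. A node with $r$ slots therefore feeds the tensor $\sum_i\Theta_i^{p+r-1}f_i\,\p_{u_i}^{\otimes r}$ into the blocks. The single node with label $(g,f)$ has value $\sum_i\Theta_i^{g-1}f_i$. Since $(\nabla G)_i=\Delta_i\,\p G/\p u_i$, the single node with label $(g-1,f\,\nabla G)$ gives the sum containing $G$.

Now take one block $K_2$. Suppose that the node $C$ receives $r_C$ slots, of which $\alpha_C$ are upper. By \eqref{c4} the value is
\[
\sum_{i<j}\kappa_{ij}\prod_C\bigl(Z_{C,i}+(-1)^{r_C}Z_{C,j}\bigr),\qquad
Z_C=\Theta^{a_C}\rho^{\alpha_C}f_C,\quad a_C=p_C+r_C-1 .
\]
The genus is $\sum a_C$. The only restriction on $a_C$ is $a_C\ge r_C-1$.

With one node we obtain $T^2_{g,0}(f,1)$; this is where $g\ge3$ is used. With two nodes we obtain
\[
T^2_{g,0}(ff',1)\pm T^\alpha_{a,a'}(f,f').
\]
If $a,a'\ge1$, we can take $r=r'=2$ and any $\alpha$. If $a'=0$, we can take $r=3$, $r'=1$ and $\alpha\in\{1,2\}$. Up to the symmetry $i\leftrightarrow j$, only $T^0_{g,0}(f,f')$ is missing. Take three nodes: $\Theta^gf$ on the two lower slots, and $\rho f'$ and $\rho$ on the upper ones. The value is
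\[
\sum_{i\ne j}\kappa_{ij}\Theta_i^gf_i\,(\rho_if'_i-\rho_jf'_j)(\rho_i-\rho_j).
\]
It differs from $T^0_{g,0}(f,f')$ by sums $T^\alpha_{g,0}$ with $\alpha\ge1$. Theorem \ref{thm-1} is proved.

\medskip
From now on we keep these diagrams fixed. We shall add to them diagrams of genus $g$, degree $2g-2$ and weight $3g-3-m$ with $m\ge2$. Such additions do not affect Theorem \ref{thm-1}.

\section{Examples}\label{sec-3}

\subsection{Diagrams in dimension two}\label{sec-31}

Let $F=\frac12(v^1)^2y+F_*(y)$, where $y=v^2$. Put $\omega=\p/\p y$ and $\varphi=F_*'''$, so that $\omega^2=\varphi\,e$. Let $s=\sqrt\varphi$, and label the two colours by $\pm$. A vector $a=a^1e+a^2\omega$ has components $a_\pm=a^1\pm s\,a^2$, and we write
\[
[a]=a^2=\eta(a,e)=\frac{a_+-a_-}{2s}.
\]
We have $\Theta=2\sigma\omega$, $\ \Delta_\pm=\pm2s$ and $\kappa_{+-}=\varphi'/(2s)^4$.

The special feature of dimension two is that the blocks factorize:
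\[
K_k(a,b;x_1,\dots,x_k)=\varphi^{(k-1)}[a][b]\prod_i[\rho x_i]
=\varphi^{(k-1)}M(\sigma,a)\,M(\sigma,b)\prod_iM(e,x_i).
\]
Thus a lower slot inserts $\sigma$ into its node, and an upper slot inserts $e$. Consider a diagram $D$ without $\nabla G$, and let $l_C$ be the number of lower slots joined to $C$. This node contributes $[\sigma^{a_C}(2\omega)^{p_C}f_C]$, where $a_C=p_C+l_C-1$. Hence the value of $D$ is
\begin{equation}\label{PD}
\prod_{\rm blocks}\varphi^{(k-1)}\cdot(2s)^{-j}P_D,\qquad
P_D=\prod_C\bigl(\sigma_+^{a_C}f_{C,+}-(-1)^{p_C}\sigma_-^{a_C}f_{C,-}\bigr),
\end{equation}
where $j=N-\sum p_C$.

The polynomial $P_D$ lies in the ring $\mathcal P=\C[\rho_+^{\pm1},\rho_-^{\pm1},w_{k,+},w_{k,-}]$. Put
\[
\delta=\rho_+-\rho_-,\qquad d_k=w_{k,+}-w_{k,-}.
\]
Let $I\subset\mathcal P$ be the ideal generated by $\delta$ and the $d_k$, and let $I_w\subset\C[w_{k,\pm}]$ be the ideal generated by the $d_k$. A non-positive power of an ideal means the whole ring. Denote by $\mathcal V(c,j)$ the space of those $P\in I^j$ that are homogeneous of degree $c$ in $\rho_\pm$ and are multiplied by $(-1)^j$ when $+$ and $-$ are exchanged.

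A factor of $P_D$ with even $p_C$ is antisymmetric and lies in $I$. The number of such factors is at least $j$ and has the parity of $j$. So if $D$ has $b$ blocks and $U$ upper slots, then
\begin{equation}\label{num}
P_D\in\mathcal V(c,j),\quad j=c+2b,\qquad
\text{genus}=U-b+1-c,\qquad \text{degree}=\wt+c .
\end{equation}
Here $c=-\sum a_C$. We say that $D$ has \emph{type} $(b,U,c)$.

\begin{lem}\label{lem-conn}
Let $b\ge1$ and $U\ge2b$. Suppose that $N$ nodes are given, with prescribed numbers $l_C\ge0$ of sum $2b$, and that $N_0$ of these numbers are zero. If $N_0\le U$ and $N\le b+U+1$, then the nodes can be assembled into a diagram with $b$ blocks and $U$ upper slots.
\end{lem}

\begin{prf}
Give each block at least two upper slots. Join the lower slots first, viewing each block as an edge between two of the $N-N_0$ nodes with $l_C>0$. Suppose that the resulting multigraph is disconnected and has a cycle. Exchanging the ends of an edge of the cycle with those of an edge in another component reduces the number of components. We can therefore reach $\max(1,N-N_0-b)$ components. Each contains a block, so they can be chained together using $\max(0,N-N_0-b-1)$ upper slots. At least $N_0$ upper slots remain. Use them to attach the other nodes, and join any slots left over arbitrarily.
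\end{prf}

A node is determined by a triple $(a,p,f)$ with $0\le p\le a+1$. A node with $a=-1$ and $p=0$ will be called a \emph{leaf}. Its factor in $P_D$ is $\rho_+f_+-\rho_-f_-$.

\begin{lem}\label{lem-span}
Let $b\ge1$, $\ U\ge2b$, $\ c\in\mathbb Z$ and $j=c+2b$.
\begin{itemize}
\item[(a)] Suppose that $\max(c,0)<k\le U$ and $j\le b+U+1$. Put $t=\max(0,j+c-2k)$. For every $q\in I_w^t$ there is a linear combination of polynomials $P_D$ of type $(b,U,c)$ that has height at most $k$ and in which the coefficient of $\rho_+^k$ is $q\,\rho_-^{c-k}$.
\item[(b)] Suppose that $c<0$ or $U\ge c+b+1$. Then every $P\in\mathcal V(c,j)$ of height at most $\max(c,0)$ is a linear combination of polynomials $P_D$ of type $(b,U,c)$.
\end{itemize}
\end{lem}

\begin{prf}
In each case we list the nodes. If $\sum a_C=-c$ and $N-\sum p_C=j$, then $\sum l_C=2b$ automatically, and only the two inequalities of Lemma \ref{lem-conn} have to be checked. Nodes for which no monomial is specified carry the monomial $1$.

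(a) It is enough to treat $q=f_+f'_-d_{k_1}\cdots d_{k_t}$ with monomials $f,f'$. Take $k$ leaves, one of which carries $f$. The other nodes must have $\sum a=k-c\ge1$.
\begin{itemize}
\item If $j\le k$, take one node $(k-c,\,k+1-j,\,f')$. It has $l=2b$, and $t=0$.
\item If $j>k$, take $j-k$ nodes with $p=0$. Let $\min(j-k,k-c)$ of them have $a\ge1$, and let one of these carry $f'$. The remaining $t$ nodes are $(0,0,w_{k_i})$.
\end{itemize}
Here $N_0=k\le U$ and $N=\max(j,k+1)\le b+U+1$. Only the leaves contain positive powers of $\rho_\pm$, so $P_D$ has height at most $k$. The coefficient of $\rho_+^k$ is obtained by taking the first term of each leaf and the second term of each node with $a\ge1$. It equals $\pm q\,\rho_-^{c-k}$.

(b) For monomials $Z,Z'$ we have
\[
Z_+Z'_-+Z_-Z'_+=(Z_++Z_-)(Z'_++Z'_-)-\tfrac12\bigl((ZZ')_++(ZZ')_-\bigr)(1+1).
\]
So the products of two nodes with $p=1$ and $a\ge0$ span the symmetric polynomials in $\sigma_\pm,w_{k,\pm}$.

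\emph{Case $c\ge0$.} Then $P$ is a polynomial in $\rho_\pm$. Expand it in $\delta$, $\ \rho_++\rho_-$, $\ d_k$ and $w_{k,+}+w_{k,-}$. Every monomial has degree at least $c+2b$ in $\delta$ and the $d_k$, and this degree has the parity of $c$. Such a monomial is a product of $c$ factors of the form $\delta$ or $(\rho_++\rho_-)d_k$, of $2b$ factors $d_k$, and of a symmetric polynomial in the $w$'s. Now $\delta$ is a leaf, and
\[
(\rho_++\rho_-)d_k=2(\rho_+w_{k,+}-\rho_-w_{k,-})-\delta\,(w_{k,+}+w_{k,-}).
\]
So it suffices to use $c$ leaves, $2b$ nodes $(0,0,w_k)$ and two nodes with $a=0$, $p=1$. We have $N_0=c+2\le U$ and $N=c+2b+2\le b+U+1$.

\emph{Case $c<0$, $j\ge1$.} Then $P$ is a polynomial in $\sigma_\pm$. It is a sum of terms, each a symmetric polynomial times $j$ factors of the form $\sigma_+-\sigma_-$ or $d_k$. Use $j$ nodes $(1,0,1)$ or $(0,0,w_k)$, and two nodes with $p=1$. We have $N_0\le2\le U$ and $N=j+2\le2b+1$.

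\emph{Case $c<0$, $j\le0$.} Then $P$ is a combination of the polynomials $Z_+Z'_-+(-1)^jZ_-Z'_+$, where $Z=\sigma^af$, $\ Z'=\sigma^{a'}f'$, $\ a,a'\ge0$ and $a+a'=-c$. Since $2-j\le a+a'$, we can choose $0\le p\le a+1$ and $0\le p'\le a'+1$ with $p+p'=2-j$. The nodes $(a,p,f)$ and $(a',p',f')$ give
\[
(ZZ')_++(-1)^j(ZZ')_-\ \pm\ \bigl(Z_+Z'_-+(-1)^jZ_-Z'_+\bigr).
\]
The first two terms are given by the single node $(-c,\,1-j,\,ff')$. Here $N\le2$, so Lemma \ref{lem-conn} applies.
\end{prf}

Each $P_D$ is homogeneous in the weight. When the lemma is applied to a polynomial of a given weight, only diagrams of that weight are needed.

\medskip
We now turn to the two models:
\[
A_2:\quad \varphi=y/3,\quad G=0;\qquad\qquad
\PP^1:\quad \varphi=e^y,\quad G=-y/24 .
\]
The first potential is that of Witten's $3$-spin class \cite{PPZ}. The values of $G$ follow from \eqref{R1}.

\begin{lem}\label{lem-reg}
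For both models and $g\ge2$,
\begin{equation}\label{Pm}
\F_g^{[m]}=(\varphi')^m(2s)^{g-1-3m}P_m,\qquad P_m\in\mathcal P .
\end{equation}
Put $c=m+1-g$. Then $P_m\in\mathcal V(c,c+2m)$ for $A_2$, and $P_m\in\mathcal V(c,c)$ for $\PP^1$. For $m\ge1$ the coefficient of $\rho_+^{2m}$ in $P_m$ is the same for the two models.
\end{lem}

\begin{prf}
In both models $u_+-u_-$ is a constant multiple of $s^3/\varphi'$, which is a power of $s$. By homogeneity and invariance along $e$, the matrix $R_k$ is a constant matrix times $(u_+-u_-)^{-k}$. The functions $\kappa_{+-}\Delta_\pm$ are constant multiples of $(u_+-u_-)^{-1}$, and the $h_\pm$ are constant multiples of $s^{-1/2}$. So in the proof of Lemma \ref{lem-str} each unit of $m$ brings a factor $(u_+-u_-)^{-1}$, and the Lam\'e coefficients at the vertices bring $s^{g-1}$. This proves \eqref{Pm}. The last assertion follows from Lemma \ref{lem-str}(b).

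Next we use the description by ancestors. The ancestor correlators of genus $g\ge2$ do not depend on $v^1$, and they are polynomials in $\varphi$. For $A_2$ this follows from the dimension constraint, and for $\PP^1$ from the dimension constraint and the divisor equation. By \eqref{Y},
\[
Y=\sum_{k\ge0}z^k(\sigma\,\p_x)^k\sigma,\qquad
\sigma=\frac{\rho^1e-\rho^2\omega}{(\rho^1)^2-\varphi\,(\rho^2)^2},
\]
where superscripts on $\rho$ denote flat components. We have $Y=e$ at $\rho=e$, $w_k=0$. Expand $\F_g$ at this point in the flat components of $\rho-e$ and of the $w_k$. Since $\varphi'$ is a constant or equals $\varphi$, every coefficient is a polynomial in $\varphi=s^2$. The same holds for each $\F_g^{[m]}$, because these have different weights.

Now $\delta=2s[\rho]$ and $d_k=2s[w_k]$, whereas $\rho_++\rho_-$ and $w_{k,+}+w_{k,-}$ are twice the flat components along $e$. Suppose that $\F_g^{[m]}$ is a constant times $s^{-j}P_m$. A term of degree $i$ in $\delta$ and the $d_k$ in the Taylor expansion of $P_m$ then carries the power $s^{i-j}$. Hence $i\ge j$ and $i\equiv j\pmod2$, so that $P_m\in\mathcal V(c,j)$. For $A_2$ we have $j=3m+1-g=c+2m$, and for $\PP^1$ we have $j=m+1-g=c$.
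\end{prf}

\subsection{The $A_2$ singularity}\label{sec-32}

Fix $g\ge3$ and $m\ge2$, and put $c=m+1-g$ and $j=c+2m$. Write $P_m^A$ for the polynomial $P_m$ of the $A_2$ model. By \eqref{num}, a diagram of type $(m,2m,c)$ and weight $3g-3-m$ has genus $g$ and degree $2g-2$, and all its blocks are $K_2$. We claim that every $P\in\mathcal V(c,j)$ of height at most $2m$ is a combination of polynomials $P_D$ of this type.

The conditions $j\le b+U+1$ and $U\ge c+b+1$ of Lemma \ref{lem-span} hold for $b=m$, $U=2m$. So part (b) of that lemma proves the claim when the height is at most $\max(c,0)$.

Suppose that $P$ has height $k$, with $\max(c,0)<k\le2m$. The exponents of $\rho_+$ in $P$ lie between $c-k$ and $k$. With $r=\rho_+/\rho_-$ we can therefore write
\[
P=\rho_-^c\,r^{c-k}\sum_{i=0}^{2k-c}q_i\,(r-1)^i,\qquad q_i\in\C[w_{l,\pm}].
\]
The condition $P\in I^j$ gives $q_i\in I_w^{j-i}$. The coefficient of $\rho_+^k$ in $P$ is $q_{2k-c}\,\rho_-^{c-k}$, and $q_{2k-c}\in I_w^{j+c-2k}$. By Lemma \ref{lem-span}(a) we can cancel it by subtracting polynomials $P_D$. The difference still lies in $\mathcal V(c,j)$, so by symmetry its coefficient of $\rho_-^k$ vanishes too. Its height is thus less than $k$, and the claim follows by induction.

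By Lemmas \ref{lem-str}(a) and \ref{lem-reg}, the claim applies to $P_m^A$. Let $\Phi_m$ be a combination of diagrams of type $(m,2m,c)$ with polynomial $P_m^A$. By \eqref{PD}, for \emph{any} $\varphi$ its value is
\begin{equation}\label{Phi}
\Phi_m=(\varphi')^m(2s)^{g-1-3m}P_m^A .
\end{equation}
For $A_2$ this is $\F_g^{[m]}$. Adding $\sum_{m=2}^{3g-3}\Phi_m$ to the diagrams of Section \ref{sec-23}, we obtain $G^{(g)}=0$ for $A_2$.

For $A_1$ we have $\F_g=\F_g^{[0]}$, and all diagrams containing a block or $\nabla G$ vanish. So $G^{(g)}=0$ for $A_1$ as well.

\subsection{The projective line}\label{sec-33}

It remains to express $\F_g^{[m]}-\Phi_m$ for $\PP^1$, $m\ge2$, by diagrams of genus $g$ that vanish for $A_1$ and $A_2$.

For $\PP^1$ we have $\nabla G=-e/24$. A diagram of degree $2g-2$ and genus $g'<g$ can therefore be \emph{completed} to genus $g$ by inserting $g-g'$ factors $\nabla G$ into one of its nodes. This multiplies its value for $\PP^1$ by a nonzero constant and keeps its degree and weight. The completed diagram vanishes for $A_1$ and $A_2$. A diagram containing a block $K_k$ with $k\ge3$ also vanishes for these two models.

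\medskip\noindent\emph{The degree zero part.}
At $\varphi=0$ only constant maps contribute to the ancestor potential. Their virtual class on $\overline{\mathcal M}_{g,r}\times\PP^1$ is $(-1)^g(\lambda_g-2\lambda_{g-1}\omega)$ \cite{GP}. All $x$-derivatives of $\varphi$ vanish at $\varphi=0$. So $Y$ is given there by the same formula as for $n=1$, evaluated in the algebra $\C[\omega]/(\omega^2)$.

For $n=1$, insert $\lambda_i$ into \eqref{vertex} with $g'=g$, $r=0$ and $J=Y$. By the dilaton equation this is the generating series of the $\lambda_i$-integrals. By the dimension constraint it equals $\sigma^{g-1-i}$ times a polynomial of weight $3g-3-i$ in the $w_k$. Therefore
\begin{equation}\label{deg0}
\F_g\big|_{\varphi=0}=[\rho\,A(w)]+[2\omega\,B(w)],
\end{equation}
where $A$ and $B$ are polynomials of weights $2g-3$ and $2g-2$. For arbitrary $\varphi$, the two terms on the right are values of diagrams with a single node, with $p=0$ and $p=1$ respectively. They have degree $2g-2$ and genus less than $g$, so they can be completed. Denote them by $\Xi_g$ and $\Xi_{g-1}$, and put $\Xi_m=0$ for all other $m$. Note that $g-1\ge2$.

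\medskip\noindent\emph{The remainder.}
Fix $m\ge2$ and put $c=m+1-g$. For $\PP^1$ write
\[
\F_g^{[m]}-\Phi_m-\Xi_m=s^{-c}P .
\]
By Lemma \ref{lem-reg}, \eqref{PD} and \eqref{Phi}, we have $P\in\mathcal V(c,c)$. The left-hand side vanishes at $\varphi=0$: this follows from \eqref{deg0} and the fact that $\Phi_m$ is divisible by $\varphi$. As in the proof of Lemma \ref{lem-reg}, we conclude that
\[
P\in\mathcal V(c,c+2).
\]
By the last assertion of Lemma \ref{lem-reg}, the terms with $\rho_+^{2m}$ cancel in $\F_g^{[m]}-\Phi_m$, and by symmetry so do those with $\rho_-^{2m}$. The height of $\Xi_m$ is at most one. Hence $P$ has height at most $2m-1$.

For $\PP^1$ a diagram of type $(b,U,c)$ has the value $s^{-c}P_D$, up to a nonzero constant. If $b\ge1$, then $P_D\in\mathcal V(c,c+2)$. We shall use only types with
\begin{equation}\label{types}
1\le b\le m-1,\qquad 2b\le U\le m+b .
\end{equation}
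By \eqref{num} the genus of such a diagram is $g-(m+b-U)$. If $U<m+b$, we complete it. If $U=m+b$, it has genus $g$, and since $U>2b$ it contains a block $K_k$ with $k\ge3$. In both cases we get a diagram of genus $g$ that vanishes for $A_1$ and $A_2$.

Suppose that $P$ has height $k$, with $\max(c,0)<k\le2m-1$. Choose
\[
b=\max(1,k-m),\qquad U=\max(2b,k).
\]
These satisfy \eqref{types}. Since $c<k$ and $c<m$, we have $b+c\le k$. It follows that $j=c+2b\le b+U$ and $j+c-2k\le0$. So Lemma \ref{lem-span}(a) applies with $t=0$, and it cancels an arbitrary coefficient of $\rho_+^k$. The difference stays in $\mathcal V(c,c+2)$ and has smaller height.

After finitely many steps the height is at most $\max(c,0)$. We then apply Lemma \ref{lem-span}(b) with $b=1$ and $U=\max(2,c+2)$, which again satisfy \eqref{types}.

Thus, for every $m\ge2$, the difference $\F_g^{[m]}-\Phi_m$ for $\PP^1$ is a combination of diagrams of genus $g$, degree $2g-2$ and weight $3g-3-m$ that vanish for $A_1$ and $A_2$. Add them to the diagrams already chosen and apply Lemma \ref{lem-diag}. Theorem \ref{thm-2} is proved.

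\section{Conclusion}\label{sec-4}

The results of Section \ref{sec-2}, including the height estimate, hold in every dimension. Regularity across the caustic is also available for all simple singularities. What we lack for $n\ge3$ is an analogue of Lemma \ref{lem-span}. The blocks no longer factorize, and we do not know how to describe the span of the diagrams by conditions of growth and vanishing. This is the step at which our approach to Conjecture \ref{conj} stops; the first open case is $A_3$ in genus three. Our proof gives a finite procedure for the constants $c_\Gamma$, but they depend on choices, and a canonical closed formula for them would also be of interest.

\end{document}
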